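\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\wh}{\widehat}

\title{The Limit Distribution of Kotlarski's Estimator\\ and Exact Confidence Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Li--Vuong estimator, built on Kotlarski's identity, is the standard estimator of a latent density from two noisy measurements. Its limit distribution at a rate-optimal bandwidth has been unknown since 1998. We derive it, along with the sharp rate, for all four combinations of ordinary smooth and supersmooth signals and errors with regularly decaying characteristic functions. When signal and error have the same order of smoothness, the limit is not Gaussian. It is driven by a complex geometric Brownian motion in the ordinary smooth case, and by a fractional power of a complex normal variable in the normal case. The nonparametric bootstrap is consistent at these bandwidths if and only if the signal is of strictly higher order than the error. Undersmoothing is no remedy in the ordinary smooth case, where shrinking the bandwidth by a factor $\log n$ makes the estimator diverge. We then construct a confidence band that needs no smoothness bound and no undersmoothing. Its coverage is asymptotically exact, except in one bias-dominated case, where its half-width is asymptotically equal to the estimation error.

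\begin{description}\item {\bf Keywords:} bootstrap, deconvolution, Kotlarski's identity, limit distribution, subsampling, uniform confidence band.\end{description}
\end{abstract}

\section{Introduction}
Many empirical questions concern a variable $X$ that is never observed but is measured twice, as $Y_1=X+U_1$ and $Y_2=X+U_2$. Auction heterogeneity (Krasnokutskaya, 2011), earnings shocks (Bonhomme and Robin, 2010) and skills (Cunha, Heckman and Schennach, 2010) are examples. The identity of Kotlarski (1967) recovers the density $f_X$ without known or symmetric errors, and Li and Vuong (1998) turned it into the estimator now in common use.

Kato, Sasaki and Ura (2018) point to three gaps in the theory of this estimator. Its sharp rate is unknown, its limit distribution is unknown, and the nonparametric bootstrap that applied researchers attach to it has no justification. They bypass the estimator by inverting a test of moment inequalities. Their band is uniformly valid and tolerates zeros of characteristic functions, but it is conservative and requires a bound on the smoothness of $f_X$.

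This paper fills the three gaps under four finite moments and a regular decay condition on characteristic functions. The argument runs as follows. First, we locate a \emph{critical frequency} $T_n$, at which the linear approximation to the estimated characteristic function breaks down, and we prove a functional limit theorem around it. Second, we deduce the limit distribution of the density estimator. It is Gaussian if $X$ is of higher smoothness order than $U_2$, degenerate if $X$ is of lower order, and non-Gaussian if the orders agree. The last case contains all ordinary smooth pairs, whatever their exponents, as well as the normal pair. Third, we show that a simple data-driven cut-off finds $T_n$ and attains the sharp rate. Fourth, we determine when the bootstrap is consistent, and we show that undersmoothing inflates the error exponentially in the ordinary smooth case. Fifth, we use the limit distribution to construct an asymptotically exact confidence band.

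Upper bounds on the rate are due to Li and Vuong (1998), Bonhomme and Robin (2010), Comte and Kappus (2015), Kurisu and Otsu (2022a) and Chen and Zhang (2025). The risk bound of Comte and Kappus, for a regularized estimator, already contains the integral $n^{-1}\int_0^t|\phi_{Y_2}|^{-2}$ that governs our analysis, and their exponent approaches ours as the number of finite moments grows. Capitao-Miniconi, Gassiat and Leh\'ericy (2024) obtain logarithmic rates for essentially arbitrary errors. On inference, the closest work is Kurisu and Otsu (2022b), who derive asymptotically linear representations and from them subsample-based bootstrap bands; see also Schennach (2004) for regression. We work beyond the range of linearization, and this is necessary. Unless $X$ is of higher order than $U_2$, the bias dominates the stochastic error in the supremum norm on $\R$ at every cut-off below the critical window. Bands under known or symmetric errors are given by Bissantz, D\"umbgen, Holzmann and Munk (2007) and Kato and Sasaki (2018).

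Some ideas come from other settings. A denominator of the same order as its sampling error is familiar from weak instruments (Staiger and Stock, 1997). A single complex normal variable also governs supersmooth deconvolution with known errors (van Es and Gugushvili, 2008). Our band uses subsampling (Politis and Romano, 1994) with a random normalization, as Romano and Wolf (1999) and Chernozhukov and Fern\'andez-Val (2011) do for heavy tails and extremes.

Section \ref{sec:model} sets up the model. Section \ref{sec:limit} gives the limit distribution and the sharp rate. Section \ref{sec:boot} studies undersmoothing and the bootstrap. Section \ref{sec:band} constructs the band, Section \ref{sec:practice} discusses examples and scope, and Section \ref{sec:conclusion} concludes. The appendix contains all proofs.

\section{The Model and the Critical Frequency}\label{sec:model}
We observe $n$ independent copies of $(Y_1,Y_2)=(X+U_1,X+U_2)$. Let $\phi_X$, $\phi_U$ and $m=\phi_X\phi_U$ be the characteristic functions of $X$, $U_2$ and $Y_2$.

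\begin{assumption}\label{a:model}
(i) $X$, $U_1$ and $U_2$ are independent with finite fourth moments, $\E U_1=0$ and $\Var(U_1)>0$. (ii) $m$ has no real zero.
\end{assumption}

\begin{assumption}\label{a:decay}
(i) For $k\in\{X,U\}$ there are $\gamma_k\ge0$, $\kappa_k>0$ and $x_k\in\R$ such that, with a complex $o(1)$,
\[
\phi_k'(t)/\phi_k(t)=ix_k-(\kappa_k+o(1))\,t^{\gamma_k-1}\qquad\text{as }t\to+\infty .
\]
(ii) If $\gamma_X=0$, then $\kappa_X>1$ and $e^{-itx_X}\phi_X(t)/|\phi_X(t)|$ has a limit $e^{i\theta}$.
(iii) If $\max\{\gamma_X,\gamma_U\}<1$, then $f_{Y_2}(x_X+x_U)>0$.
\end{assumption}

Both assumptions are maintained throughout, and none of their constants is known to the researcher. We call $\gamma_k$ the \emph{order}. Order zero is the ordinary smooth case $|\phi_k(t)|=t^{-\kappa_k+o(1)}$, and positive orders are supersmooth. Laplace and gamma laws have order 0, logistic and Student laws have order 1, and normal and skew normal laws have order 2. Since $\phi_X$ is integrable, $f_X$ and $f_{Y_2}$ are bounded and continuous. Part (iii) holds if $X$ or $U_2$ has full support. No smoothness is required of $U_1$.

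Write $f=f_X$, $\phi=\phi_X$ and $\lambda=\phi'/\phi$. Independence gives the moment form of Kotlarski's identity (Kato, Sasaki and Ura, 2018, Theorem 1):
\begin{equation}\label{eq:moment}
\E\big[(iY_1-\lambda(t))e^{itY_2}\big]=0 .
\end{equation}
Let $\E_n$ be the sample mean and $\wh m(t)=\E_n[e^{itY_2}]$. The Li--Vuong estimator with cut-off $S$, or bandwidth $1/S$, is\footnote{For $n\ge3$, $\wh m$ almost surely has no real zero. Given observations $2,\dots,n$, the analytic function $|\sum_{j\ge2}e^{itY_{2j}}|^2$ exceeds one at $t=0$, so it equals one at only countably many $t\neq0$. At each of these, $\wh m(t)=0$ has conditional probability zero.}
\[
\wh\phi(t)=\exp\int_0^t\frac{i\E_n[Y_1e^{iuY_2}]}{\wh m(u)}\,du,\qquad
\wh f_S(x)=\frac1{2\pi}\int_{-S}^{S}e^{-itx}\wh\phi(t)\,dt .
\]
We write $\wh\phi=\phi e^{W_n}$, where $W_n$ is continuous and $W_n(0)=0$.

Let $\gamma=\max\{\gamma_X,\gamma_U\}$, and let $\kappa$ be the sum of those $\kappa_k$ with $\gamma_k=\gamma$. Put $\rho=\kappa_X/\kappa$ if $\gamma_X=\gamma$ and $\rho=0$ otherwise, so that $0<\rho<1$ exactly when the orders agree. Put $x_0=x_X$ and $y_0=x_X+x_U$. The functions $m$ and $\phi_k$ vary on the scales
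\[
a(t)=\max\{1,t\}^{1-\gamma},\qquad a_k(t)=\max\{1,t\}^{1-\gamma_k}.
\]
Define the noise-to-signal ratio $\Lambda_n$ and the critical frequency $T_n$ by
\[
\Lambda_n(t)=\frac{\max\{1,a(t)\}}{n|m(t)|^2},\qquad \Lambda_n(T_n)=1 .
\]
The solution is unique for large $n$. Set $a_n=a(T_n)$ and $r_n=a_X(T_n)|\phi(T_n)|$. Our data-driven cut-off is
\begin{equation}\label{eq:That}
\wh T=\inf\Big\{t>0:\ \Big(1+\frac{\log n}{t}\Big)\int_0^t|\wh m(u)|^{-2}du\ge n\Big\}.
\end{equation}
We write $\Rightarrow$ for weak convergence, and $A_n\asymp_PB_n$ if both $A_n/B_n$ and $B_n/A_n$ are $O_P(1)$.

\section{Limit Distribution and Sharp Rate}\label{sec:limit}
\subsection{The Characteristic Function}
We use the local coordinate $t=T_n+a_ns$, $s>s_-$. If $\gamma=0$, let $s_-=-1$ and $M(s)=(1+s)^{-\kappa}$. If $\gamma>0$, let $s_-=-\infty$ and $M(s)=e^{-\kappa s}$. Let $B$ be a complex Brownian motion with $\E|B(u)|^2=u$. Let $\G$ be the centered complex Gaussian process, indexed by square integrable functions of $(X,U_1,U_2)$, with $\E\,\G[g]\overline{\G[h]}=\E[g\bar h]$ and $\E\,\G[g]\G[h]=0$. The limit process $W$ takes one of three forms.
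\begin{itemize}
\item If $\gamma<1$, set $Z_0=0$, $H=1$ and
\[
W(s)=\sigma B\Big(\int_{s_-}^sM^{-2}\Big),\qquad \sigma^2=2\pi f_{Y_2}(y_0)\,\E[(Y_1-x_0)^2\mid Y_2=y_0].
\]
\item If $\gamma=1$, set $Z_0(s)=\G[e^{is(Y_2-y_0)}]$, $Z_1(s)=\G[i(Y_1-x_0)e^{is(Y_2-y_0)}]$, $H=1+2\kappa$ and
\begin{equation}\label{eq:W}
W(s)=\int_{-\infty}^s\frac{Z_1(u)+\rho\kappa Z_0(u)}{M(u)+Z_0(u)}\,du .
\end{equation}
\item If $\gamma>1$, set $Z_0\equiv Z=\G[1]$, $Z_1=0$ and $H=2\kappa/\gamma$. Then (\ref{eq:W}) becomes $W(s)=\rho\log(1+Ze^{\kappa s})$.
\end{itemize}
In each case let $\tau$ solve $H\int_{s_-}^{\tau}|M+Z_0|^{-2}=1$.

\begin{theorem}[Functional Limit]\label{thm:cf}
For every $K>s_-$, $W_n(\max\{T_n+a_ns,0\})\Rightarrow W(s)$ in the supremum norm on $(s_-,K]$. Jointly with this, $(\wh T-T_n)/a_n\Rightarrow\tau$.
\end{theorem}

Appendix \ref{pf:cf} gives the proof. Two different things happen at $T_n$. If $\gamma<1$, the denominator $\wh m$ is still accurate, but small errors have accumulated in the exponent. If $\gamma\ge1$, the denominator itself is as small as its sampling error.

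\subsection{The Density}
Call a cut-off $S_n$ \emph{critical} if either $S_n=T_n+a_nc_n$ with deterministic $c_n\to c>s_-$, or $S_n=\wh T$, in which case we put $c=\tau$. Define
\[
J(u)=\int_{s_-}^\infty e^{-ius}M(s)^\rho\big(e^{W(s)}1\{s\le c\}-1\big)\,ds
\]
when $0<\rho<1$. Define also the linear terms
\[
L_n(t)=\int_0^t\frac{\E_n[(iY_1-\lambda(u))e^{iuY_2}]}{m(u)}\,du,\qquad
G_n(x)=\frac1\pi\re\int_0^{T_n}e^{-itx}\phi(t)L_n(t)\,dt .
\]

\begin{theorem}[Limit Distribution]\label{thm:density}
Let $S_n$ be critical and $D_n=\|\wh f_{S_n}-f\|_\infty$.
\begin{enumerate}
\item[(i)] Let $\gamma_X=\gamma_U$ and $\theta_n=\arg\phi(T_n)-T_nx_0$. Then
\[
\wh f_{S_n}(x)-f(x)=\frac{r_n}{\pi}\re\Big[e^{i\theta_n-iT_n(x-x_0)}J_n\big(a_n(x-x_0)\big)\Big],
\]
where $J_n\Rightarrow J$ in $C_0(\R)$. Moreover, $\pi D_n/r_n$ converges weakly to $\sup_u|\re\,e^{i(\theta-u)}J(u)|$ if $\gamma=0$, and to $\sup_u|J(u)|$ if $\gamma>0$.
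\item[(ii)] Let $\gamma_X<\gamma_U$. Then $D_n/r_n$ converges in probability to a positive constant.
\item[(iii)] Let $\gamma_X>\gamma_U$ and $v_n^2=\sup_x\Var G_n(x)$. Then $\|\wh f_{S_n}-f-G_n\|_\infty=O_P(r_n)$ and $r_n/v_n=O((\log n)^{-(\gamma_X-\gamma_U)/(2\gamma_X)})$. If $\widetilde G_n$ is a centered Gaussian process with the covariance of $G_n$, then $\sup_z|\Pp(D_n\le z)-\Pp(\|\widetilde G_n\|_\infty\le z)|\to0$.
\end{enumerate}
\end{theorem}

Appendix \ref{pf:density} gives the proof. The estimator is centered at $f$, so these limits include the bias.

\begin{remark}
For fixed $c$, $J$ is not Gaussian. Otherwise $e^{W(s)}$ would be Gaussian for $s<c$, by Fourier inversion. But $|e^{W(s)}|$ is log-normal if $\gamma<1$, conditionally log-normal if $\gamma=1$, and nondegenerate with lighter than normal tails if $\gamma>1$.
\end{remark}

\subsection{Sharp Rate}
\begin{theorem}[Sharp Rate]\label{thm:rate}
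For every critical $S_n$, in particular for $\wh T$,
\[
\inf_{S>0}\|\wh f_S-f\|_2\ \asymp_P\ \|\wh f_{S_n}-f\|_2\ \asymp_P\ |\phi(T_n)|\,T_n^{(1-\min\{\gamma_X,\gamma_U\})/2}.
\]
If $\gamma_X=\gamma_U$, then also $\inf_{S>0}\|\wh f_S-f\|_\infty\asymp_P\|\wh f_{S_n}-f\|_\infty\asymp_Pr_n$.
\end{theorem}

Appendix \ref{pf:rate} gives the proof. The infimum is taken sample by sample. Thus even an oracle that chooses the cut-off knowing $f$ cannot improve on the rate of $\wh T$.

\section{Undersmoothing and the Nonparametric Bootstrap}\label{sec:boot}
The usual route to nonparametric inference is to raise the cut-off until the bias is negligible, at a small cost in variance. For this estimator the cost is exponential.

\begin{theorem}[Undersmoothing]\label{thm:under}
Let $\gamma_X=\gamma_U=0$, let $S_n\to\infty$ be deterministic, and put $\nu_n=\Lambda_n(S_n)$ and $D_n=\|\wh f_{S_n}-f\|_\infty$.
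\begin{enumerate}
\item[(i)] If $\nu_n\to\infty$ and $\nu_n\le\log^3n$, then $\nu_n^{-1/2}\log(D_n/r_n)\Rightarrow\sigma|N(0,1)|/\sqrt{4\kappa+2}$.
\item[(ii)] $D_n\to0$ in probability if and only if $\nu_n=o(\log^2n)$. If $\nu_n/\log^2n\to\infty$, and in particular if $S_n\ge T_n\log n$, then $D_n\to\infty$ in probability.
\end{enumerate}
\end{theorem}

Appendix \ref{pf:under} gives the proof. Now let $\wh f^*_{S_n}$ be computed from a nonparametric bootstrap sample, with the cut-off held fixed. Let $D_n^*=\|\wh f^*_{S_n}-\wh f_{S_n}\|_\infty$, and let $c_n^*$ be its conditional $(1-\alpha)$-quantile, where $\alpha\in(0,1/2)$. The bootstrap band is $\wh f_{S_n}\pm c_n^*$. The bootstrap is \emph{consistent} if $\sup_z|\Pp(D_n^*\le z\mid\text{data})-\Pp(D_n\le z)|\to0$ in probability.

\begin{theorem}[Bootstrap]\label{thm:boot}${}$
\begin{enumerate}
\item[(i)] Let $\gamma_X>\gamma_U$ and let $S_n$ be critical. The bootstrap is consistent, and its coverage tends to $1-\alpha$.
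\item[(ii)] Let $\gamma_X\le\gamma_U$, and let $S_n\to\infty$ be deterministic with $\Lambda_n(S_n)=O(1)$. The bootstrap is inconsistent. If $\Lambda_n(S_n)\to0$ or $\gamma_X<\gamma_U$, its coverage tends to zero.
\item[(iii)] In the setting of Theorem \ref{thm:under} (i), $c_n^*/D_n\to\infty$ in probability. The bootstrap is inconsistent, and its coverage tends to one.
\end{enumerate}
Hence, if $\gamma_X=\gamma_U=0$, no deterministic sequence $S_n\to\infty$ makes both the estimator and the bootstrap consistent.
\end{theorem}

Appendix \ref{pf:boot} gives the proof.

\section{Construction and Properties of the Confidence Band}\label{sec:band}
The limit in Theorem \ref{thm:density} and the rate $r_n$ depend on unknown constants, but neither needs to be estimated. A subsample has its own critical frequency, which the rule (\ref{eq:That}) finds. After normalization, the subsample reproduces both the bias and the noise of the full sample.

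\begin{algorithm}\label{alg}${}$
\begin{enumerate}
\item Compute $\wh T$, $\wh f=\wh f_{\wh T}$ and
$\displaystyle \wh r=|\wh\phi(\wh T)|\int_0^{\wh T/2}\big|\wh\phi(\wh T/2)/\wh\phi(t)\big|\,dt$.
\item Repeat Step 1 on every subsample $I$ of size $b$, with $b$ in place of $n$, to obtain $\wh f^I$ and $\wh r^I$. Let $\wh q$ be the $(1-\alpha)$-quantile of the values $\|\wh f^I-\wh f\|_\infty/\wh r^I$.
\item Compute $c_n^*$ at the cut-off $\wh T$. Set $\wh w=c_n^*$ if $c_n^*>\wh r\log\log n$, and $\wh w=\wh q\,\wh r$ otherwise.
\item Report $[\wh f(x)-\wh w,\ \wh f(x)+\wh w]$, $x\in\R$.
\end{enumerate}
\end{algorithm}

Step 3 detects the case $\gamma_X>\gamma_U$ from the data.

\begin{theorem}[Exact Coverage]\label{thm:band}
Let $b\to\infty$ and $b/n\to0$. If $\gamma_X<\gamma_U$, let also $\log b/\log n\to0$.
\begin{enumerate}
\item[(i)] If $\gamma_U\le\max\{\gamma_X,1\}$, then
\[
\Pp\big(|\wh f(x)-f(x)|\le\wh w\text{ for all }x\in\R\big)\to1-\alpha .
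\]
\item[(ii)] If $\gamma_U>\max\{\gamma_X,1\}$, then $\wh w/\|\wh f-f\|_\infty\to1$ in probability. For every $\epsilon>0$, the half-width $(1+\epsilon)\wh w$ therefore gives coverage tending to one.
\item[(iii)] If $\gamma_X\le\gamma_U$, then $\wh w\asymp_Pr_n$.
\end{enumerate}
\end{theorem}

Appendix \ref{pf:band} gives the proof. When the orders agree, the band is both exact and of the oracle width in Theorem \ref{thm:rate}.

\section{Practical Considerations}\label{sec:practice}
{\bf Examples:} If $|\phi_k(t)|\asymp t^{-\kappa_k}$, then $T_n\asymp n^{1/(2\kappa_X+2\kappa_U+1)}$, and the sharp uniform rate is
\[
r_n\asymp n^{-(\kappa_X-1)/(2\kappa_X+2\kappa_U+1)} .
\]
If $X$ and $U_2$ are normal, then $\rho=\Var(X)/\Var(Y_2)$ and $r_n\asymp n^{-\rho/2}(\log n)^{-1/2}$. The three simulation designs of Kato, Sasaki and Ura (2018) have $\gamma=2$, with $\rho=4/5$, $2/3$ and $0$. All three have $\gamma_X\le\gamma_U$. Their bootstrap experiment uses pointwise intervals and a kernel, so Theorem \ref{thm:boot} does not literally cover it, but it too shows coverage falling as $n$ grows.

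{\bf Scope:} Our limits hold at each fixed distribution, and we do not claim uniformity over a smoothness class. Assumption \ref{a:decay} is what allows the bias to be learned from the data, much as self-similarity does in Gin\'e and Nickl (2010). It excludes, for instance, a gamma signal with a gamma error, for which part (iii) fails. If the assumption is in doubt, or if $m$ may vanish, the band of Kato, Sasaki and Ura remains appropriate. The lower bounds concern the Li--Vuong estimator and are not minimax bounds. For $\gamma>0$ we do not study the bootstrap above the critical window, and the approximations may improve only logarithmically in $n$. We report no simulations.

\section{Conclusion}\label{sec:conclusion}
The Li--Vuong estimator attains its best rate at the frequency where its linearization breaks down. Unless the signal is of higher smoothness order than the error, its limit there is not a centered Gaussian process, and the bootstrap fails. The limit exists nonetheless, and self-normalized subsampling turns it into a confidence band that accounts for the bias without a smoothness bound.

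\section*{References}
{\small\begin{description}\itemsep0pt
\item Bissantz, N., L. D\"umbgen, H. Holzmann and A. Munk (2007). Non-parametric confidence bands in deconvolution density estimation. \emph{J. R. Stat. Soc. B} 69, 483--506.
\item Bonhomme, S. and J.-M. Robin (2010). Generalized non-parametric deconvolution with an application to earnings dynamics. \emph{Rev. Econ. Stud.} 77, 491--533.
\item Capitao-Miniconi, J., \'E. Gassiat and L. Leh\'ericy (2024). Deconvolution of repeated measurements corrupted by unknown noise. arXiv:2409.02014.
\item Chen, L. and M. Zhang (2025). Faster uniform convergence rates for deconvolution estimators from repeated measurements. \emph{Econometric Theory} 41, 1196--1228.
\item Chernozhukov, V., D. Chetverikov and K. Kato (2016). Empirical and multiplier bootstraps for suprema of empirical processes of increasing complexity, and related Gaussian couplings. \emph{Stochastic Process. Appl.} 126, 3632--3651.
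\item Chernozhukov, V. and I. Fern\'andez-Val (2011). Inference for extremal conditional quantile models, with an application to market and birthweight risks. \emph{Rev. Econ. Stud.} 78, 559--589.
\item Comte, F. and J. Kappus (2015). Density deconvolution from repeated measurements without symmetry assumption on the errors. \emph{J. Multivariate Anal.} 140, 31--46.
\item Cunha, F., J. Heckman and S. Schennach (2010). Estimating the technology of cognitive and noncognitive skill formation. \emph{Econometrica} 78, 883--931.
\item Gin\'e, E. and R. Nickl (2010). Confidence bands in density estimation. \emph{Ann. Statist.} 38, 1122--1170.
\item Kato, K. and Y. Sasaki (2018). Uniform confidence bands in deconvolution with unknown error distribution. \emph{J. Econometrics} 207, 129--161.
\item Kato, K., Y. Sasaki and T. Ura (2018). Inference based on Kotlarski's identity. arXiv:1808.09375. Published as Robust inference in deconvolution, \emph{Quant. Econ.} 12 (2021).
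\item Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. \emph{Pacific J. Math.} 20, 69--76.
\item Krasnokutskaya, E. (2011). Identification and estimation of auction models with unobserved heterogeneity. \emph{Rev. Econ. Stud.} 78, 293--327.
\item Kurisu, D. and T. Otsu (2022a). On the uniform convergence of deconvolution estimators from repeated measurements. \emph{Econometric Theory} 38, 172--193.
\item Kurisu, D. and T. Otsu (2022b). On linearization of nonparametric deconvolution estimators for repeated measurements model. \emph{J. Multivariate Anal.} 189, 104921.
\item Li, T. and Q. Vuong (1998). Nonparametric estimation of the measurement error model using multiple indicators. \emph{J. Multivariate Anal.} 65, 139--165.
\item Politis, D. and J. Romano (1994). Large sample confidence regions based on subsamples under minimal assumptions. \emph{Ann. Statist.} 22, 2031--2050.
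\item Romano, J. and M. Wolf (1999). Subsampling inference for the mean in the heavy-tailed case. \emph{Metrika} 50, 55--69.
\item Schennach, S. (2004). Nonparametric regression in the presence of measurement error. \emph{Econometric Theory} 20, 1046--1093.
\item Staiger, D. and J. Stock (1997). Instrumental variables regression with weak instruments. \emph{Econometrica} 65, 557--586.
\item van Es, B. and S. Gugushvili (2008). Weak convergence of the supremum distance for supersmooth kernel deconvolution. \emph{Statist. Probab. Lett.} 78, 2932--2938.
\end{description}}

\appendix
\section{Proofs of the Theorems}
\subsection{Notation and Auxiliary Lemmas}
Constants in $\lesssim$ and $\asymp$ do not depend on $n$ or on the frequency. Put $\bar a=\max\{1,a\}$, $V(t)=\int_0^t|m|^{-2}$ and $\delta_n=n^{-1/2}/|m|$, so that $\Lambda_n=\bar a\delta_n^2$. Put
\[
\varepsilon_n=\frac{\wh m-m}{m},\qquad
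\xi_n(t)=\frac{\E_n[(iY_1-\lambda(t))e^{itY_2}]}{m(t)},\qquad
\ell_t=\int_0^t\frac{(iY_1-\lambda(u))e^{iuY_2}}{m(u)}\,du .
\]
Then $W_n(t)=\int_0^t\xi_n/(1+\varepsilon_n)$ and $L_n(t)=\int_0^t\xi_n=\E_n\ell_t$. By (\ref{eq:moment}), $\xi_n$ is centered. Assumption \ref{a:decay} gives
\begin{equation}\label{eq:logder}
m'/m=iy_0-(\kappa+o(1))/a,\qquad\lambda=ix_0-(\rho\kappa+o(1))/a .
\end{equation}

\emph{Bootstrap samples.} We allow $\E_ng=n^{-1}\sum_jw_jg(Y_{1j},Y_{2j})$, with deterministic weights satisfying $\sum w_j=n$ and $\sum w_j^4=O(n)$. The original sample has $w_j=1$. The weights $w,w'$ of independent bootstrap samples satisfy $n^{-1}\sum w_j^4\to15$, $n^{-1}\sum w_j^2\to2$ and $n^{-1}\sum w_jw_j'\to1$ in probability. We condition on the weights and pass to almost surely convergent subsequences. All upper bounds below then hold for bootstrap samples, under the joint law of data and weights. All weak limits hold jointly for the original sample and finitely many bootstrap samples. For each bootstrap sample, $B$ or $\G$ is replaced by its sum with a new independent copy.

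The next three lemmas are proved in Appendix \ref{app:lemmas}.

\begin{lemma}[Regular Decay]\label{lem:decay}
(i) As $t\to\infty$, locally uniformly in $s>s_-$,
\[
M_t(s):=e^{-iy_0a(t)s}\frac{m(t+a(t)s)}{m(t)}\to M(s),\qquad
A_t(s):=e^{-ix_0a(t)s}\frac{\phi(t+a(t)s)}{\phi(t)}\to M(s)^\rho .
\]
The first limit also holds with $(\phi_k,x_k,a_k,\gamma_k,\kappa_k)$ in place of $(m,y_0,a,\gamma,\kappa)$.

(ii) Let $\psi=|\phi_X|^p|\phi_U|^{p'}$, with $p,p'\ge0$ not both zero. Let $g$ be the largest order of a factor with positive exponent. Then $\psi$ is eventually decreasing, and $\int_1^tu^r/\psi(u)\,du\sim Ct^{r+1-g}/\psi(t)$ for $r\ge-1$. Also $\int_t^\infty|\phi|^p\sim C'a_X(t)|\phi(t)|^p$ for $p\ge1$. Here $C,C'\in(0,\infty)$.
\end{lemma}

It follows that $T_n=n^{1/(2\kappa+1)+o(1)}$ if $\gamma=0$, and $\log n\sim2\kappa T_n^\gamma/\gamma$ if $\gamma>0$. Also $\Lambda_n(T_n+a_ns)$ converges to a function that increases from $0$ to $\infty$ on $(s_-,\infty)$. Since $|\phi|^2\Lambda_n=\bar a/(n|\phi_U|^2)$, we obtain, for $p=1,2$,
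\begin{equation}\label{eq:int}
\int_0^t|\phi|^p\Lambda_n^{p/2}\lesssim a_U(t)|\phi(t)|^p\Lambda_n(t)^{p/2},\qquad
\int_0^t|\phi|\Lambda_n\lesssim a(t)|\phi(t)|\Lambda_n(t).
\end{equation}

\begin{lemma}[Linearization of the Logarithm]\label{lem:lin}
Let $0\le s\le t\le n$.
\begin{enumerate}
\item[(i)] $\E\sup_{[0,t]}|\varepsilon_n|^4\lesssim\Lambda_n(t)^2/\bar a(t)$.
\item[(ii)] $(\E\sup_{[s,t]}|L_n-L_n(s)|^4)^{1/2}\lesssim\min\{1,(t-s)/a(t)\}\,\Lambda_n(t)$.
\item[(iii)] If $\sup_{[0,t]}|\varepsilon_n|\le1/2$, then $\sup_{[0,t]}|W_n-L_n|\le Q_n(t)$, where
\[
\E Q_n(t)\lesssim\Lambda_n(t)\{\omega_n(t)+\delta_n(t)\},\qquad\omega_n(t)^2=\bar a(t)^{-1/2}+|m(t)|+n^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}[High-Frequency Limits]\label{lem:clt}
Let $t_n\to\infty$.
\begin{enumerate}
\item[(i)] For any real $\vartheta_n$, $e^{-i\vartheta_n}\sqrt n(\E_n-\E)[(1,Y_1)e^{i(t_n+s)Y_2}]\Rightarrow\G[(1,Y_1)e^{isY_2}]$ locally uniformly in $s$. The limit is almost surely $o(|s|)$ as $|s|\to\infty$. For deterministic $g\in C^1$, the process $g(s)+\G[e^{isY_2}]$ almost surely has no real zero.
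\item[(ii)] If $\gamma<1$ and $t_n=o(n)$, then $(n/V(t_n))^{1/2}L_n(V^{-1}(uV(t_n)))\Rightarrow\sigma B(u)$ in $C[0,1]$.
\item[(iii)] If $\rho>0$ and $\Lambda_n(t_n)\to0$, then $L_n(t_n)/\Lambda_n(t_n)^{1/2}$ converges to a nondegenerate circular normal law that does not depend on the sequence $t_n$.
\end{enumerate}
\end{lemma}

Lower bounds in the supremum norm use test functions. For $\chi\in C_c^\infty(\R)$, the Fourier transform of $\chi((\cdot-t_0)/d)$ has an $L^1$ norm that does not depend on $t_0$ or $d>0$. Hence, for all $x$ and $S$,
\begin{equation}\label{eq:test}
\Big|\int\chi\Big(\frac{t-t_0}{d}\Big)e^{-itx}\big(\wh\phi(t)1\{|t|\le S\}-\phi(t)\big)dt\Big|\le C_\chi\|\wh f_S-f\|_\infty .
\end{equation}
Take $\chi\ge0$ supported in $(0,1)$, $d=a_X(t_0)$ and $x=x_0$. Lemma \ref{lem:decay} (i) gives, for large $t_0$,
\begin{equation}\label{eq:bias}
\|\wh f_S-f\|_\infty\gtrsim a_X(t_0)|\phi(t_0)|\qquad\text{for all }S\le t_0 .
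\end{equation}

\subsection{Proof of Theorem \ref{thm:cf} (Functional Limit)}\label{pf:cf}
Write $t_n(s)=T_n+a_ns$.

\emph{The case $\gamma<1$.} At $t_n(K)$, $\Lambda_n$ is bounded, $\bar a\to\infty$ and $\omega_n+\delta_n\to0$. By Lemma \ref{lem:lin}, $\varepsilon_n$ and $W_n-L_n$ are uniformly $o_P(1)$ on $[0,t_n(K)]$. By Lemma \ref{lem:decay}, $V(t_n(s))/n\to\int_{s_-}^sM^{-2}$. Lemma \ref{lem:clt} (ii) now gives the limit of $W_n$.

\emph{The case $\gamma\ge1$.} Here $\delta_n(T_n)=1$. With $\vartheta_n=\arg m(T_n)$, put
\[
(Z_{0n},Z_{1n})(s)=e^{-i\vartheta_n}\sqrt n(\E_n-\E)\big[(1,\ ia_n(Y_1-x_0))\,e^{iT_nY_2+ia_ns(Y_2-y_0)}\big].
\]
Lemma \ref{lem:clt} (i) gives $(Z_{0n},Z_{1n})\Rightarrow(Z_0,Z_1)$, because $a_n=1$ if $\gamma=1$ and $a_n\to0$ if $\gamma>1$. By (\ref{eq:logder}),
\begin{equation}\label{eq:local}
\varepsilon_n(t_n(s))=\delta_n(T_n)\frac{Z_{0n}(s)}{M_{T_n}(s)},\qquad
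a_n\xi_n(t_n(s))=\delta_n(T_n)\frac{Z_{1n}(s)+(\rho\kappa+o(1))Z_{0n}(s)}{M_{T_n}(s)} .
\end{equation}
Almost surely $M+Z_0$ has no zero and the integral (\ref{eq:W}) converges. By the continuous mapping theorem, the increments of $W_n(t_n(\cdot))$ on any $[s_0,K]$ converge to those of $W$. By Lemma \ref{lem:lin}, $\sup_{[0,t_n(s_0)]}(|\varepsilon_n|+|W_n|)\to0$ in probability as $n\to\infty$ and then $s_0\downarrow s_-$. This gives the limit of $W_n$.

\emph{The cut-off.} Let $\Psi_n(t)=n^{-1}(1+t^{-1}\log n)\int_0^t|\wh m|^{-2}$. In all three cases, $(1+T_n^{-1}\log n)a_n/\bar a(T_n)\to H$. Both $V(t)$ and $V(t)/t$ are increasing up to a constant factor. So, on the event $\sup_{[0,t_n(s_0)]}|\varepsilon_n|\le1/2$, we have $\sup_{(0,t_n(s_0)]}\Psi_n\lesssim\Lambda_n(t_n(s_0))$ for large $n$. As $s_0\downarrow s_-$, this bound tends to zero and the probability of the event tends to one. Combined with the limits of $\varepsilon_n$ above, this shows that
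\[
\Psi_n(t_n(s))\Rightarrow H\int_{s_-}^s|M+Z_0|^{-2}
\]
jointly with $W_n$, and that a crossing before $t_n(s_0)$ is negligible. The limit is continuous and strictly increasing. It tends to infinity, because $\int_0^s|M+Z_0|^{-2}\ge s^2/\int_0^s|M+Z_0|^2$ and the last integral is $O_P(s)$. Its hitting time of one is therefore an almost surely continuous functional. \qed

\medskip
We record some consequences. For all $K$ and $\epsilon>0$, there are events $E_n$ with $\liminf\Pp(E_n)\ge1-\epsilon$ such that, for $0\le t\le t_n(K)$,
\begin{equation}\label{eq:star}
\E\Big[1_{E_n}\Big(|e^{W_n(t)}-1|^2+|e^{W_n(t)}-1-L_n(t)|\Big)\Big]\lesssim\Lambda_n(t).
\end{equation}
Indeed, let $E_n$ require $\sup_{[0,t_n(K)]}|W_n|\le C$ and $\sup_{[0,t_n(s_0)]}|\varepsilon_n|\le1/2$. For $t\le t_n(s_0)$, the expression in parentheses is $\lesssim|L_n(t)|^2+Q_n(t)$ on $E_n$. For larger $t$ it is $\lesssim1+|L_n(t)|$, and $\Lambda_n(t)\asymp1$.

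By (\ref{eq:int}) and (\ref{eq:star}), if $S_n\to\infty$ is deterministic with $\Lambda_n(S_n)=O(1)$, then for $p=1,2$
\begin{equation}\label{eq:noise}
\int_0^{S_n}|\wh\phi-\phi|^p=O_P\big(a_U(S_n)|\phi(S_n)|^p\Lambda_n(S_n)^{p/2}\big).
\end{equation}
For critical $S_n$, Theorem \ref{thm:cf} gives
\begin{equation}\label{eq:window}
\Big|\int_{T_n}^{S_n}|\wh\phi|^p\Big|=O_P(a_n|\phi(T_n)|^p).
\end{equation}

\subsection{Proof of Theorem \ref{thm:density} (Limit Distribution)}\label{pf:density}
(i) Substitute $t=t_n(s)$ in
\[
\wh f_{S_n}(x)-f(x)=\frac1\pi\re\int_0^\infty e^{-itx}\phi(t)\big(e^{W_n(t)}1\{t\le S_n\}-1\big)dt .
\]
This gives the stated formula with $J_n(u)=\int e^{-ius}h_n(s)\,ds$, where
\[
h_n(s)=A_{T_n}(s)\big(e^{W_n(t_n(s))}1\{t_n(s)\le S_n\}-1\big)1\{t_n(s)>0\}.
\]
By Theorem \ref{thm:cf}, $h_n$ converges in distribution to the integrand defining $J$, in $L^1$ of each compact subinterval of $(s_-,\infty)$. The right tail is uniformly small by Lemma \ref{lem:decay}. For the left tail, (\ref{eq:int}) and (\ref{eq:star}) give
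\[
\limsup_n\ r_n^{-1}\,\E\Big[1_{E_n}\int_0^{t_n(s)}|\wh\phi-\phi|\Big]\lesssim M(s)^{\rho-1},
\]
which tends to zero as $s\downarrow s_-$ because $\rho<1$. So $h_n$ converges in distribution in $L^1(\R)$, and $J_n\Rightarrow J$ in $C_0(\R)$.

In terms of $u=a_n(x-x_0)$, the factor in front of $J_n(u)$ is $e^{i\theta_n-iuT_n/a_n}$. If $\gamma=0$, then $T_n/a_n=1$ and $e^{i\theta_n}\to e^{i\theta}$. If $\gamma>0$, then $T_n/a_n\to\infty$, so the factor takes every phase on intervals of vanishing length. Equicontinuity of $J_n$ then gives $\pi D_n/r_n=\|J_n\|_\infty+o_P(1)$.

(ii) Here $a_U(T_n)=a_n=o(a_X(T_n))$. By (\ref{eq:noise}) and (\ref{eq:window}), uniformly in $x$,
\[
\wh f_{S_n}(x)-f(x)=-\frac1\pi\re\int_{T_n}^\infty e^{-itx}\phi(t)\,dt+o_P(r_n).
\]
Rescale by $a_X(T_n)$ and argue as in (i). The limit of $\pi D_n/r_n$ is $1/\kappa_X$ if $\gamma_X>0$, and $\sup_u|\re\,e^{i\theta}\int_1^\infty e^{-ius}s^{-\kappa_X}ds|$ if $\gamma_X=0$. It is positive by (\ref{eq:bias}).

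(iii) \emph{Step 1: the remainder.} Here $a_X=a$. The second bound in (\ref{eq:int}), together with (\ref{eq:star}), (\ref{eq:window}) and $\int_{T_n}^\infty|\phi|\lesssim r_n$, gives $\|\wh f_{S_n}-f-G_n\|_\infty=O_P(r_n)$.

\emph{Step 2: the variance.} Let $h(t)=e^{-itx_0}\phi(t)L_n(t)1\{|t|\le T_n\}$, which is the Fourier transform of $G_n(x_0+\cdot)$. Put $d_n=a_U(T_n)$, so that $d_n/a_n\to\infty$, and put $N_n=d_n|\phi(T_n)|^2$. On $I_n=[T_n-d_n/2,T_n-d_n/4]$ we have $\Lambda_n\to0$ and $|\phi|^2\Lambda_n\asymp|\phi(T_n)|^2$ uniformly. Lemma \ref{lem:clt} (iii) and Fatou's lemma give $\E|L_n|^2\gtrsim\Lambda_n$ on $I_n$. With (\ref{eq:int}), we get $\int\E|h|^2\asymp N_n$.

Fix $\epsilon,\eta\in(0,1/2)$ and let $0<z\le\eta a_n$. For $\epsilon T_n\le t\le T_n-z$, Lemma \ref{lem:lin} (ii) and (\ref{eq:logder}) give $\E|h(t+z)-h(t)|^2\le C_\epsilon\eta|\phi(t)|^2\Lambda_n(t)$. Negative $t$ are symmetric. Since $|\phi|^2\Lambda_n$ is increasing up to a constant factor, $\int_{|t|\le2\epsilon T_n}\E|h|^2\le C\epsilon N_n$. The edges near $\pm T_n$ contribute $O(a_n|\phi(T_n)|^2)=o(N_n)$. Choose $\epsilon$ and then $\eta$ small. By Plancherel's theorem, for large $n$,
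\[
\int\Var G_n(x_0+x)\,|e^{izx}-1|^2dx\le\frac12\int\Var G_n(x)\,dx .
\]
The average of $|e^{izx}-1|^2$ over $z\in(0,\eta a_n)$ is at least one when $|x|\ge2/(\eta a_n)$. So at least half of $\int\Var G_n\asymp N_n$ comes from an interval of length $4/(\eta a_n)$. Hence $v_n^2\gtrsim a_nN_n=r_n^2T_n^{\gamma_X-\gamma_U}$, which is the claimed bound on $r_n/v_n$.

\emph{Step 3: coupling.} Write $G_n(x)/v_n=\sqrt n\,\E_ng_x$, where
\[
g_x=(\pi\sqrt n\,v_n)^{-1}\re\int_0^{T_n}e^{-itx}\phi(t)\ell_t\,dt,\qquad\sup_x\Var g_x=1 .
\]
On $[0,T_n]$, both $\phi\ell_t$ and its derivative are $\lesssim T_n^C(1+|Y_1|)/|\phi_U(T_n)|$. Also $1/|\phi_U(T_n)|\le\sqrt n|\phi(T_n)|\lesssim\sqrt n\,v_nT_n^C$. Thus $|g_x|$, $|\partial_xg_x|$ and, after integration by parts, $|xg_x|$ are bounded by $F=(\log n)^C(1+|Y_1|)$. It follows that $\mathcal G=\{\pm g_x:x\in\R\}$ has a net of size $O(\epsilon^{-2})$ with pointwise error $\epsilon F$.

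We use Theorems 2.1 and 2.3 of Chernozhukov, Chetverikov and Kato (2016). For a pointwise measurable VC type class with fixed constants, whose envelope has fourth moment at most a power of $\log n$, they imply the following. The supremum of the empirical process is within $o_P(n^{-1/7})$ of a copy of the supremum $\Gamma_n$ of the Gaussian process with the same covariance. The supremum of the bootstrap process is within $o_P(n^{-1/7})$ of a variable whose law given the data is that of $\Gamma_n$. For $\mathcal G$, $\Gamma_n$ has the law of $\|\widetilde G_n\|_\infty/v_n$. By Steps 1 and 2, $D_n/v_n$ and $D_n^*/v_n$ are within $o_P(\epsilon_n)$ of these two variables, where $\epsilon_n=(\log n)^{-\beta}$ for some $\beta>0$.

\emph{Step 4: anti-concentration.} Let $l_n=\log\log n$. By Dudley's inequality, the Gaussian supremum over members of $\mathcal G$ with standard deviation below $1/l_n$ is $O_P(l_n^{-1/2})$. The supremum over the other members stochastically dominates $|N(0,1)|/2$, so it equals $\Gamma_n$ with probability tending to one. Replacing these members by an $\epsilon_n^2$-net in $L^2$, of size $p=(\log n)^{O(1)}$, changes the supremum by $o_P(\epsilon_n)$, again by Dudley's inequality. A maximum of $p$ jointly normal variables with standard deviations at least $1/l_n$ falls in a given interval of length $2\epsilon$ with probability at most $2\epsilon l_n(\sqrt{2\log p}+2)$; see Lemma 2.2 of the same paper. Therefore $\sup_z\Pp(|\Gamma_n-z|\le\epsilon_n)\to0$. With Step 3 and Markov's inequality,
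\begin{equation}\label{eq:kolm}
\sup_z|\Pp(D_n\le v_nz)-\Pp(\Gamma_n\le z)|+\sup_z|\Pp(D_n^*\le v_nz\mid\text{data})-\Pp(\Gamma_n\le z)|=o_P(1).
\end{equation}
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:rate} (Sharp Rate)}\label{pf:rate}
The square of the claimed $L^2$ rate is $\max\{a_X(T_n),a_U(T_n)\}|\phi(T_n)|^2$. The upper bounds follow from (\ref{eq:noise}), (\ref{eq:window}) and Lemma \ref{lem:decay} (ii). For the lower bound, note that for every $S$
\begin{equation}\label{eq:lower}
\pi\|\wh f_S-f\|_2^2\ge\int_0^\infty|\phi|^2\min\{1,|e^{W_n}-1|^2\}.
\end{equation}

\emph{The case $\gamma_X=\gamma_U$.} Almost surely $W$ is not constant on $[-1/2,0]$. Restricting (\ref{eq:lower}) to $[t_n(-1/2),T_n]$ and applying Theorem \ref{thm:cf} gives the $L^2$ bound. For the supremum norm, (\ref{eq:bias}) covers $S\le T_n$. For $S>T_n$, use (\ref{eq:test}) with $t_0=T_n$, $d=a_n$, and $\chi$ positive on $(-1/2,0)$ and zero elsewhere. The supremum over $x$ of the left side does not depend on $S$. Divided by $r_n$, it converges weakly to $\sup_u|\int e^{-ius}\chi M^\rho(e^W-1)\,ds|$, which is almost surely positive.

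\emph{The case $\gamma_X>\gamma_U$.} Take $I_n$ as in Appendix \ref{pf:density}. By Lemmas \ref{lem:lin} and \ref{lem:clt} (iii), $W_n(t)/\Lambda_n(t)^{1/2}$ has the same nondegenerate normal limit along every sequence $t\in I_n$. So for each $\eta>0$ there is $\epsilon>0$ such that, for large $n$,
\[
\sup_{t\in I_n}\Pp\big(\min\{1,|e^{W_n(t)}-1|^2\}<\epsilon\Lambda_n(t)\big)\le\eta .
\]
By Markov's inequality, with probability at least $1-2\eta$ such $t$ fill at most half of $I_n$. The right side of (\ref{eq:lower}) is then $\gtrsim\epsilon N_n$.

\emph{The case $\gamma_X<\gamma_U$.} Let $d=\min\{1,a_X(T_n)\}$, and place $\lfloor a_X(T_n)/d\rfloor$ disjoint blocks $[t,t+d]$ in $[T_n+a_X(T_n),T_n+2a_X(T_n)]$. On this range $|\phi|\asymp|\phi(T_n)|$. Also $|m|/|m(T_n)|\le\exp(-C^{-1}T_n^{\gamma-\gamma_X})$, so $\sqrt n(1+|\lambda|)|m|\to0$ uniformly. Along any sequence of blocks, $d\lambda(t+ds)$ tends to a fixed constant $\lambda_\infty$ uniformly in $s\in[0,1]$. Lemma \ref{lem:clt} (i) gives $W_n(t+ds)-W_n(t)\Rightarrow w(s)$ in $C[0,1]$, where $w(0)=0$ and
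\[
w'(s)=\frac{\G[iY_1e^{isY_2}]}{\G[e^{isY_2}]}-\lambda_\infty\quad\text{if }\gamma_X\le1,\qquad w'(s)=\kappa_X\quad\text{if }\gamma_X>1 .
\]
In both cases $w$ is almost surely not constant. The functional $w\mapsto\inf_{z\in\mathbb C}\int_0^1\min\{1,|ze^{w}-1|^2\}$ is continuous, and it is positive at nonconstant $w$. So for each $\eta$ there is $\epsilon$ such that, for large $n$, each block contributes at least $\epsilon d|\phi(T_n)|^2$ to (\ref{eq:lower}) with probability at least $1-\eta$. Markov's inequality finishes the proof as before. \qed

\subsection{Proof of Theorem \ref{thm:under} (Undersmoothing)}\label{pf:under}
(i) The function $n\Lambda_n$ varies regularly with index $2\kappa+1>3$. Hence $T_n\le S_n\le\nu_nT_n$ for large $n$, and $1/\bar a$, $\omega_n$ and $\delta_n$ at $S_n$ are bounded by a negative power of $n$. By Lemma \ref{lem:lin}, $\sup_{[0,S_n]}(|\varepsilon_n|+|W_n-L_n|)=o_P(1)$. Let $\mu_n=\max_{[0,S_n]}\re L_n$. Since $V(S_n)/n\sim\nu_n/(2\kappa+1)$, Lemma \ref{lem:clt} (ii) gives
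\[
\nu_n^{-1/2}\mu_n\Rightarrow\frac{\sigma}{\sqrt{2\kappa+1}}\max_{[0,1]}\re B .
\]
By the reflection principle, this is the law in the theorem. It remains to show that
\begin{equation}\label{eq:logD}
\log(D_n/r_n)=\mu_n+o_P(\nu_n^{1/2}).
\end{equation}

For the upper bound, use $|e^z-1|\le|z|e^{\max\{\re z,0\}}$. Lemma \ref{lem:lin}, (\ref{eq:int}) and $S_n|\phi(S_n)|\lesssim r_n$ give $\int_0^{S_n}|\phi W_n|=O_P(r_n\nu_n)$. Also $\int_{S_n}^\infty|\phi|\lesssim r_n$. So $D_n=O_P(r_n\nu_ne^{\mu_n})$.

For the lower bound, fix $u\in(0,1]$ and put $t_0=V^{-1}(uV(S_n))\asymp S_n$ and $d=S_n/\nu_n^2$. By Lemma \ref{lem:lin} (ii), $W_n$ varies by $o_P(1)$ on $[t_0-d,t_0]$. Apply (\ref{eq:test}) with $x=x_0$ and $\chi\ge0$ supported in $(-1,0)$. This gives
\[
D_n\gtrsim d\,|\phi(t_0)|\big\{e^{\re L_n(t_0)}(1-o_P(1))-2\big\},
\]
and $d|\phi(t_0)|\ge r_n\nu_n^{-C}$ by regular variation. Take the maximum over a finite grid of $u$, and refine the grid. Since $B$ is continuous and $\max\re B>0$ almost surely, (\ref{eq:logD}) follows.

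(ii) Note that $\log(1/r_n)\asymp\log n$, and argue along subsequences. If $\nu_n=O(1)$, then $D_n=O_P(S_n|\phi(S_n)|)=o_P(1)$ by (\ref{eq:noise}). If $\nu_n\to\infty$ and $\nu_n\le\log^3n$, all claims follow from (i), because the limit there is positive with unbounded support. If $\nu_n>\log^3n$, let $S_n'<S_n$ solve $\Lambda_n(S_n')=\log^3n$. The test functions used for $S_n'$ are supported below $S_n'$, so its lower bound also holds for $S_n$, and $D_n\to\infty$. Finally, $S_n\ge T_n\log n$ implies $\nu_n\ge\log^3n$ for large $n$. \qed

\subsection{Proof of Theorem \ref{thm:boot} (Bootstrap)}\label{pf:boot}
(i) This follows from (\ref{eq:kolm}) and the anti-concentration bound for $\Gamma_n$.

(ii) By (\ref{eq:bias}), $D_n\gtrsim a_X(S_n)|\phi(S_n)|$. Apply (\ref{eq:noise}) to the original and the bootstrap sample. If $\Lambda_n(S_n)\to0$ or $\gamma_X<\gamma_U$, we get $D_n^*=o_P(a_X(S_n)|\phi(S_n)|)$. The same then holds for $c_n^*$, so the bootstrap is inconsistent and the coverage tends to zero.

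Otherwise $\gamma_X=\gamma_U$, and $S_n$ is critical along a subsequence. Then $D_n\ge c_0r_n$ for some $c_0>0$. By the $L^1$ convergence in Appendix \ref{pf:density}, $D_n^*/r_n$ is bounded by a variable that converges weakly to
\[
\Delta=\int_{s_-}^cM^\rho|e^{W^*}-e^W| .
\]
Here $W^*$ is built from the noise of $W$ plus an independent copy. Given the noise of $W$, $\Delta$ tends to zero with a suitable norm of the copy. For $\gamma<1$, write $W^*=W+\widetilde W$ and use the norm $\sup_{s\le c}|\widetilde W|+\int_{s_-}^cM^\rho|\widetilde W|$. For $\gamma\ge1$, use $\sup_{s\le c}(|\widetilde Z_0|+|\widetilde Z_1|)/(1+|s|)$. If this norm equals a small $\epsilon$, then (\ref{eq:W}) gives $|W^*-W|\lesssim\epsilon(1+|s|)/M$, which is integrable against $M^\rho$. A centered Gaussian element of a separable Banach space charges every ball around zero. Hence $\Pp(\Delta<c_0/2)>0$. So $\Pp(D_n^*\le c_0r_n/2)$ stays away from zero while $\Pp(D_n\le c_0r_n/2)=0$, which contradicts consistency.

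(iii) Take $k$ independent bootstrap samples. Equation (\ref{eq:logD}) holds for each of them, with limit $B+B_j$ in place of $B$. Let $u^*>0$ maximize $\re B$. The events $\re B_j(u^*)>0$ are independent with probability $1/2$, and each implies $\max\re(B+B_j)>\max\re B$. Fix $C$ and $\beta\in(\alpha,1/2)$. By the triangle inequality, the event that more than $\beta k$ of the samples have $D_n^*>CD_n$ has limit inferior probability at least $\Pp(\mathrm{Bin}(k,1/2)>\beta k)$. On $\{c_n^*\le CD_n\}$, its conditional probability is at most $\Pp(\mathrm{Bin}(k,\alpha)>\beta k)$. Letting $k\to\infty$ shows that $\Pp(c_n^*\le CD_n)\to0$. Consistency would imply $\limsup\Pp(D_n<c_n^*)\le1-\alpha$, so it fails.

The last claim follows from (ii), (iii) and Theorem \ref{thm:under} (ii) by passing to subsequences. \qed

\subsection{Proof of Theorem \ref{thm:band} (Exact Coverage)}\label{pf:band}
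\emph{Step 1: the normalization.} Theorem \ref{thm:cf} and Lemma \ref{lem:decay} give, jointly with the earlier limits,
\[
\wh r/r_n\Rightarrow R=R_0M(\tau)^\rho e^{\re W(\tau)} .
\]
If $\gamma>0$, then $R_0$ is a positive constant. This is because $\wh T/T_n\to1$, $\sup_{[0,2T_n/3]}|W_n|=o_P(1)$ and $\int_0^t|\phi(t)/\phi|\sim Ca_X(t)$. If $\gamma=0$, then $R_0$ is a positive function of $W$ on $(-1,(\tau-1)/2]$, an interval that ends before $\tau$.

If $\gamma_X>\gamma_U$, then (\ref{eq:kolm}) gives $c_n^*\gtrsim v_n$ with probability tending to one, and $v_n/r_n$ grows at least like a power of $\log n$. So $\wh w=c_n^*$ with probability tending to one, and Theorem \ref{thm:boot} (i) applies. From now on let $\gamma_X\le\gamma_U$. Then $c_n^*=O_P(r_n)$ by (\ref{eq:noise}) and (\ref{eq:window}), so $\wh w=\wh q\,\wh r$ with probability tending to one. Let $D$ be the limit of $\|\wh f-f\|_\infty/r_n$. Then
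\[
\|\wh f-f\|_\infty/\wh r\Rightarrow\Pi=D/R\in(0,\infty).
\]

\emph{Step 2: subsampling.} We have $(T_n-T_b)/a_X(T_b)\to\infty$. For $\gamma_X=\gamma_U$ this follows from $\Lambda_b(T_n)=n/b\to\infty$. For $\gamma_X<\gamma_U$ it follows from $(T_n/T_b)^\gamma\sim\log n/\log b\to\infty$. Since $r_n\asymp\int_{T_n}^\infty|\phi|$, we get $r_n/r_b\to0$.

The fraction of subsamples with $\|\wh f^I-f\|_\infty/\wh r^I\le z$ is a U-statistic with variance at most $b/n$. Its mean tends to $\Pp(\Pi\le z)$ at continuity points. The expected fraction with $\|\wh f-f\|_\infty>\epsilon\wh r^I$ tends to zero, because $r_n/r_b\to0$. So the subsampling distribution converges weakly, in probability, to the law of $\Pi$. This proves (iii). If $\gamma_U>\max\{\gamma_X,1\}$, then $\rho=0$, $W=0$ and $\Pi$ is constant, which proves (ii). For (i), it remains to show that $\Pi$ has no atom.

\emph{Step 3: no atom when $\gamma\le1$.} If $\gamma=1$, condition on $\G$ restricted to functions of $(X,U_2)$. In both cases $\tau$ is now fixed and $W$ is Gaussian. By (\ref{eq:bias}), $D\ge c_0$ for some $c_0>0$ depending only on $\tau$. We claim that for every $\eta>0$ we can write $W=W^\circ+\zeta h$ on $(s_-,\tau]$, where $\zeta$ is a nondegenerate real normal variable independent of $W^\circ$, $R_0$ does not depend on $\zeta$, and $h$ is nonrandom with
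\[
\re h(\tau)=1,\qquad\int_{s_-}^\tau M^\rho|h|\le\eta .
\]
The second requirement is dropped if $\rho=0$, since $D$ is then constant.

If $\gamma<1$, regress $W$ on $\zeta=\re\{W(\tau)-W(\tau-\eta')\}$. Then $0\le h\le1$ and $h$ vanishes below $\tau-\eta'$, so a small $\eta'$ works.

If $\gamma=1$, the random part of $Z_1$ is $\G[iU_1e^{is(Y_2-y_0)}]$. Regress it on a multiple of $\re\G[iU_1\bar p(Y_2)]$, with $p(Y_2)$ square integrable. This yields every nonzero direction
\[
h(s)=\int_{-\infty}^s\frac{g}{M+Z_0},\qquad g(s)=\E[p(Y_2)e^{is(Y_2-y_0)}].
\]
These $g$ are dense in $L^1((-\infty,\tau],M^{\rho-1}ds)$. Indeed, if a bounded $j$ annihilates all of them, then the analytic function $y\mapsto\int_{-\infty}^\tau jM^{\rho-1}e^{is(y-y_0)}ds$ vanishes on a set of positive measure, so $j=0$. Since $|M+Z_0|\gtrsim M$ on $(-\infty,\tau]$, the map $g\mapsto h(\tau)$ is continuous on this space. So is $g\mapsto M^\rho h\in L^1$ when $\rho>0$. Approximating $(M+Z_0)1_{[\tau-\eta',\tau]}/\eta'$ and rescaling proves the claim.

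Fix $K$ and $W^\circ$, and let $\zeta\ne\zeta'$ both give $\sup_{s\le\tau}|W|\le K$. The two values of $\log R$ differ by exactly $|\zeta-\zeta'|$. The two values of $\log D$ differ by at most $e^K\eta|\zeta-\zeta'|/c_0$. For $\eta<c_0e^{-K}$, the two values of $\Pi$ are therefore different. Hence $\Pp(\Pi=z,\ \sup_{s\le\tau}|W|\le K)=0$ for all $z$ and $K$.

\emph{Step 4: no atom when $\gamma_X=\gamma_U>1$.} Let $\zeta=Ze^{\kappa\tau}$ and $\vartheta=\arg Z\in(-\pi,\pi)$. The equation for $\tau$ reads
\[
H\int_0^{|\zeta|}\frac{p\,dp}{|1+pe^{i\vartheta}|^2}=\kappa|Z|^2 .
\]
For each $\vartheta$, the map $|Z|\mapsto|\zeta|$ is a diffeomorphism of $(0,\infty)$, so $\zeta$ has a density on $\mathbb C$. Shifting $s$ by $\tau$ shows that $\Pi$ is a constant multiple of $F(\zeta)=\max_u|F_u(\zeta)|$, where
\[
F_u(\zeta)=(1+\zeta)^{-\rho}\Big[\int_{-\infty}^0e^{-(iu+\rho\kappa)s}\{(1+\zeta e^{\kappa s})^\rho-1\}\,ds-\frac1{\rho\kappa+iu}\Big].
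\]
Each $F_u$ is holomorphic on $\mathbb C\setminus(-\infty,-1]$. It is not constant, because
\[
F_u'(0)=\frac{\rho}{(1-\rho)\kappa-iu}+\frac{\rho}{\rho\kappa+iu}\ne0 .
\]
Suppose that $\{F=z\}$ has positive Lebesgue measure, where necessarily $z>0$. Let $\zeta_0$ be a density point in this set, and let $u$ attain the maximum at $\zeta_0$. By the local form of a nonconstant holomorphic function, $\{|F_u|>z\}$ has density $1/2$ at $\zeta_0$. But $F>z$ on that set, a contradiction. \qed

\section{Proofs of the Auxiliary Lemmas}\label{app:lemmas}
\subsection{Proof of Lemma \ref{lem:decay} (Regular Decay)}
For (i), integrate (\ref{eq:logder}), or Assumption \ref{a:decay} (i), from $t$ to $t+a(t)s$. The integral of $1/a$ tends to $\log(1+s)$ if $\gamma=0$, and to $s$ otherwise.

For (ii), we have $\psi'/\psi=-(k+o(1))t^{g-1}$ for some $k>0$. So the derivative of $t^{r+1-g}/\psi$ is $\{k+(r+1-g)t^{-g}+o(1)\}t^r/\psi$, and the braces have a positive limit. L'H\^opital's rule gives the first equivalence. The second follows in the same way by differentiating $t^{1-\gamma_X}|\phi|^p$, using $p\kappa_X>1$ when $\gamma_X=0$. \qed

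\subsection{Proof of Lemma \ref{lem:lin} (Linearization of the Logarithm)}
In this proof, $\|\cdot\|_p$ is the $L^p$ norm of a random variable. Rosenthal's inequality and (\ref{eq:logder}) give $\|\varepsilon_n\|_4\lesssim\delta_n$ and $\|\xi_n\|_4\lesssim\delta_n\bar a/a$. Lemma \ref{lem:decay} gives $\int_0^t\delta_n^p\,\bar a/a\lesssim\bar a(t)\delta_n(t)^p$ for $p>0$.

(i) On a unit interval, $\sup|g|\le\int(|g|+|g'|)$. Since $\E Y_2^4<\infty$, this gives $\E\sup|\wh m-m|^4\lesssim n^{-2}$ on every unit interval. Summing over the intervals ending at $t,t-1,\dots$ yields the bound $\delta_n(t)^4+\int_0^t\delta_n^4\lesssim\bar a(t)\delta_n(t)^4$.

(ii) If $\gamma\ge1$, it suffices to note that $\int_s^t\|\xi_n\|_4\lesssim\delta_n(t)\min\{1,(t-s)/a(t)\}$.

Let $\gamma<1$ and $d=\min\{t-s,a(t)\}$. Lemma \ref{lem:decay} gives $V(t)-V(s)\asymp d/|m(t)|^2$. Write
\begin{equation}\label{eq:split}
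\ell_t-\ell_s=i(Y_1-x_0)k(Y_2)-\int_s^t\frac{(\lambda(u)-ix_0)e^{iuY_2}}{m(u)}\,du,\qquad k(y)=\int_s^t\frac{e^{iuy}}{m(u)}\,du .
\end{equation}
We have $|\lambda-ix_0|+|m'/m-iy_0|\lesssim1/a\le1$ and $\int_0^t1/(a|m|)\lesssim1/|m(t)|$. So the second term of $\ell_t-\ell_s$ is $\lesssim\min\{d,1\}/|m(t)|$. Moreover,
\[
i(y-y_0)k(y)=\Big[\frac{e^{iuy}}{m(u)}\Big]_s^t+\int_s^t\Big(\frac{m'}{m}-iy_0\Big)\frac{e^{iuy}}{m}\,du,
\]
and therefore
\begin{equation}\label{eq:k}
|k(y)|\lesssim\min\{d,\ |y-y_0|^{-1}\}/|m(t)| .
\end{equation}
The measure $\E[(1+|Y_1|)^4;Y_2\in dy]$ is finite. Its density $\E[(1+|y-U_2+U_1|)^4f(y-U_2)]$ is locally bounded. Hence
\begin{equation}\label{eq:mom}
\E|\ell_t-\ell_s|^p\lesssim d^{\,p-1}/|m(t)|^p,\qquad p=2,4 .
\end{equation}
Since $d\le n$, Rosenthal's inequality gives $\E|L_n(t)-L_n(s)|^4\lesssim\{(V(t)-V(s))/n\}^2$. Kolmogorov's chaining inequality in the time scale $V$ proves (ii).

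(iii) Since $W_n-L_n=-\int\xi_n\varepsilon_n+\int\xi_n\varepsilon_n^2/(1+\varepsilon_n)$, we can take
\[
Q_n(t)=\sup_{s\le t}\Big|\int_0^s\xi_n\varepsilon_n\Big|+2\int_0^t|\xi_n||\varepsilon_n|^2 .
\]
The second term has mean $\lesssim\Lambda_n(t)\delta_n(t)$. The first has mean $\lesssim\Lambda_n(t)$, which suffices when $\gamma\ge1$.

Let $\gamma<1$, so that $\lambda$ is bounded. Put $g_u=(iY_1-\lambda(u))e^{iuY_2}$ and $e_u=e^{iuY_2}-m(u)$. Then $\int_0^s\xi_n\varepsilon_n=n^{-2}\sum_{j,l}w_jw_lK_{jl}$, where $K_{jl}=\int_0^sg_{u,j}e_{u,l}\,m(u)^{-2}du$. The terms with $j\ne l$ form a completely degenerate U-statistic. We have $|\E e_u\bar e_{u'}|\le|m(u-u')|+|m(u)m(u')|$, and $m$ is integrable. So
\[
\E|K_{12}|^2\lesssim\int_0^t|m|^{-4}+\Big(\int_0^t|m|^{-1}\Big)^2 .
\]
On the diagonal, $\E g_ue_u=(\lambda(2u)-\lambda(u))m(2u)$ by (\ref{eq:moment}). So $|\E K_{11}|\lesssim\int_0^t|m|^{-1}$, while $\|K_{11}\|_2\lesssim V(t)$. Together, for all $s\le t$,
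\[
\Big\|\int_0^s\xi_n\varepsilon_n\Big\|_2\lesssim\frac{a(t)^{1/2}}{n|m(t)|^2}+\frac{a(t)}{n|m(t)|}+\frac{V(t)}{n^{3/2}}\lesssim\Lambda_n(t)\omega_n(t)^2 .
\]
Split $[0,t]$ into $N$ blocks with equal increments of $V$. On each block, $\|\int|\xi_n\varepsilon_n|\|_2\lesssim\Lambda_n(t)/N$. The expected supremum over $s\le t$ is therefore $\lesssim\sqrt N\Lambda_n(t)\{\omega_n(t)^2+1/N\}$. Take $N=\lceil\omega_n(t)^{-2}\rceil$. \qed

\subsection{Proof of Lemma \ref{lem:clt} (High-Frequency Limits)}
(i) The factor $e^{it_nY_2-i\vartheta_n}$ cancels in second moments taken with a conjugate. The means, and the second moments taken without a conjugate, vanish by the Riemann--Lebesgue lemma because $Y_2$ has a density. Lyapunov's theorem gives the finite-dimensional limits. The derivatives in $s$ have bounded second moments, which gives tightness.

The limit is stationary and its supremum on $[0,1]$ is square integrable, so it is $o(|s|)$ by the Borel--Cantelli lemma. Since $\E Y_2^4<\infty$, the process $\G[e^{isY_2}]$ has $C^1$ paths. The absence of zeros is Bulinskaya's argument. If a path with Lipschitz constant $K$ vanishes in a unit interval, it has modulus at most $K/N$ at one of $N$ grid points. The marginal densities on $\mathbb C$ are bounded, so this has probability $O(K^2/N)$. Let $N\to\infty$ and then $K\to\infty$.

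(ii) Tightness follows from the fourth-moment bound in the proof of Lemma \ref{lem:lin} (ii). Lyapunov's condition follows from (\ref{eq:mom}) and $a(t_n)=o(n)$. It remains to compute covariances. Since $|m(t_n)|^{-2}=o(V(t_n))$, the second term in (\ref{eq:split}) is negligible. Let $k_u$ be the function $k$ for the interval $[0,V^{-1}(uV(t_n))]$. By Plancherel's theorem, and because only positive frequencies occur,
\[
\int k_u\bar k_{u'}=2\pi\min\{u,u'\}V(t_n),\qquad\int k_uk_{u'}=0 .
\]
The second moments of $(Y_1-x_0)k_u(Y_2)$ are these integrals with the weight
\[
q(y)=\E\big[\{(y-U_2-x_0)^2+\Var(U_1)\}f(y-U_2)\big].
\]
This is the continuous version of $f_{Y_2}(y)\E[(Y_1-x_0)^2\mid Y_2=y]$. It is integrable, and $q(y_0)>0$ by Assumption \ref{a:decay} (iii). By (\ref{eq:k}), for every $\eta>0$,
\[
\int|q-q(y_0)||k_u|^2\le2\pi V(t_n)\sup_{|y-y_0|\le\eta}|q(y)-q(y_0)|+\frac{C_\eta}{|m(t_n)|^2}.
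\]
So $q$ may be replaced by $q(y_0)$ at a cost of $o(V(t_n))$, which gives the covariance of $\sigma B$.

(iii) For $\gamma<1$ this follows from (ii), since $V(t)/(n\Lambda_n(t))$ has a positive limit. For $\gamma\ge1$, use (\ref{eq:local}) with $t_n$ in place of $T_n$, and discard the far left tail by Lemma \ref{lem:lin} (ii). This gives $L_n(t_n)/\delta_n(t_n)\Rightarrow\int_{-\infty}^0(Z_1+\rho\kappa Z_0)/M$. The limit equals $\rho Z$ if $\gamma>1$, and
\[
\G\Big[\frac{\rho\kappa+i(Y_1-x_0)}{\kappa+i(Y_2-y_0)}\Big]
\]
if $\gamma=1$. Both are nondegenerate. \qed

\end{document}
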